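# Optimality of the Maddah-Ali–Niesen scheme when placement or delivery is linear

Claude

*Autonomous unpublished manuscript*

## Abstract

The optimal memory–rate tradeoff of coded caching with $N$ files and $K$ users has been known in general only within a factor of about 2, even for linear codes. We close this gap for large libraries among all schemes in which at least one of the two phases is linear. The other phase and the decoders are arbitrary.

In this class, the Maddah-Ali–Niesen scheme is exactly optimal at every memory size $M$ whenever $N\ge K^2-1$. For all $N$ and $K$, it is optimal to within one file of cache memory. For $K\ge N\to\infty$, the optimal rate is $(1+o(1))(N-M)/(M+1)$. For unrestricted codes with sufficiently many users, we reduce the asymptotic gap from $2$ to $3/2$.

## 1. Introduction

### 1.1 The problem

The library $W=(W_1,\dots,W_N)$ consists of independent files, each uniform on $\mathbb F^F$ for a finite field $\mathbb F$. Entropy is measured in units of one file. A scheme with memory $M$ and rate $R$ consists of caches $Z_1,\dots,Z_K$ and transmissions $X_d$, one for each demand $d\in[N]^K$. All are functions of $W$, and

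$$H(Z_k)\le M,\qquad H(X_d)\le R,\qquad H(W_{d_k}\mid Z_k,X_d)=0 .$$

Call a scheme **half-linear** if all the $Z_k$ are $\mathbb F$-linear, or all the $X_d$ are $\mathbb F$-linear. Let $R^*(M)$ be the infimum of $R$ over all schemes, fields and file lengths. Let $R^{\rm lin}(M)$ be the infimum over half-linear schemes.

Put $t=KM/N$. The Maddah-Ali–Niesen (MAN) scheme [1] is linear. Its rate $R_{\rm MAN}(M)$ is the piecewise linear interpolation of $(K-t)/(t+1)$ between integer values of $t$. We set $R_{\rm MAN}=0$ for $M>N$. On the segment $n-1\le t\le n$, where $n\in[K]$, it equals the affine function $\lambda_n$ given by

$$\frac{n(n+1)}2\,\lambda_n(M)=Kn-\frac{n(n-1)}2-\frac{K(K+1)}2\cdot\frac MN. \tag{1}$$

For $0<M\le N$,

$$\frac{K-t}{t+1}\le R_{\rm MAN}(M)\le\frac{N-M}{M}. \tag{2}$$

The first inequality is convexity. The second holds because $\lambda_n+1=\frac{(K+1)(2n-t)}{n(n+1)}\le \frac Kt$, using $t(2n-t)\le n^2$ and $n\le K$.

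The central question is how much any scheme can improve on $R_{\rm MAN}$.

### 1.2 Previous results

- **Small systems.** Tian [2] proved $R^*=R_{\rm MAN}$ for $K=2$ and $N\ge3$. He also solved several other small cases by computer, including $(N,K)=(6,3)$.
- **Uncoded placement.** Wan, Tuninetti and Piantanida [3] and Yu, Maddah-Ali and Avestimehr [4] found the optimum when caches store raw symbols. It is $R_{\rm MAN}$ for $N\ge K$. Coded placement can beat uncoded placement [1, 6, 7, 8].
- **General converses.** Yu, Maddah-Ali and Avestimehr [5] determined $R^*$ within a factor $2.00884$, and within a factor $2$ if $N\ge K(K+1)/2$. As $N\to\infty$, their bounds are tight for $K\le5$. For larger $K$ they are tight for $t\le1$ and on roughly the upper half of the memory range. When $M$, $N/M$ and $t$ are all large, they give $(\frac12+o(1))N/M$, against an achievable rate of $N/M$.
- **Linear codes.** Cao and Xu [9] solved the linear case $N=K=3$. Ma and Tuninetti [10] solved linear placement for $K=3$.

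For general $K$, to my knowledge, the factor of [5] has remained the best guarantee even for fully linear schemes. See [11, eq. (6)] and the recent account in [12].

### 1.3 New results

**Theorem 1 (all parameters).** For all $N$, $K$ and $0\le M\le N$,

$$R_{\rm MAN}(M+1)\le R^{\rm lin}(M)\le R_{\rm MAN}(M).$$

The lower bound holds even for the average of $H(X_d)$ over uniform demands. In particular, for $0<M<N$,

$$R^{\rm lin}(M)\ge\Big(1-\frac2M-\frac2{N-M}\Big)R_{\rm MAN}(M). \tag{3}$$

**Theorem 2 (exact tradeoff).** If $N\ge K^2-1$, then $R^{\rm lin}(M)=R_{\rm MAN}(M)$ for every $M$.

For $K=2$, this is Tian's sharp threshold $N\ge3$.

**Theorem 3 (many users).**

1. For all $N,K,M$, we have $R^{\rm lin}(M)\le N/(M+1)$.
2. Let $\kappa=\min(N,K)$. As $N\to\infty$, uniformly in $K$ and $0\le M\le N$,
$$R^{\rm lin}(M)\ge(1-o(1))\,\frac{\kappa(N-M)}{N+\kappa M}.$$
3. As $N\to\infty$, uniformly in $K\ge N$ and $0\le M\le N$,
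$$R^{\rm lin}(M)=(1+o(1))\,\frac{N-M}{M+1}.$$

Part 2 shows that every MAN corner point with $K\le N$ is asymptotically optimal among half-linear schemes. Part 1, with $M$ fixed and $N,K/N\to\infty$, shows that the shift by one file in Theorem 1 cannot be reduced. In that limit with $M=2$, the optimal half-linear rate is asymptotically $N/3$, whereas uncoded placement needs about $0.432N$ [4].

**Theorem 4 (unrestricted codes).** If $K\ge N^N$, every scheme satisfies

$$(M+1)(R+1)\ge\frac23\cdot\frac{(N-M-R-2)_+^3}{N(N+1)}.$$

Hence, for such $K$, if $M\to\infty$ and $N/M\to\infty$, then $(\frac23-o(1))\,N/M\le R^*(M)\le N/M$.

All the converses also hold with vanishing error probability. Each use of the decoding condition then costs a Fano term, and the number of uses does not depend on $F$.

### 1.4 Method

The standard acyclic bound [3, 5] reveals the caches and requested files one user at a time. We apply it after giving each user a different library. The libraries form a Reed–Solomon codeword of dimension $m$, so linear delivery serves all of them at rate $mR$.

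Revealing one whole library shortens the code to dimension $m-1$. This makes the bounds for successive values of $m$ telescope, and their sum is exactly (1). For linear placement with nonlinear delivery, we construct rank functions with the same properties.

## 2. The lifting proposition

A *polymatroid* is a monotone submodular set function $h$ with $h(\emptyset)=0$. We write $h(A\mid B)=h(A\cup B)-h(B)$ and define conditional mutual information in the usual way. The chain rule and all Shannon inequalities hold.

Let $\Lambda$ be a finite set of *slots*. Introduce formal symbols $W_i^s$ and $Z_k^s$ for $i\in[N]$, $k\in[K]$ and $s\in\Lambda$. Write

$$W^s=\{W_i^s:i\in[N]\},\qquad W_i^*=\{W_i^s:s\in\Lambda\}.$$

Thus $W^s$ is the library in slot $s$, and $W_i^*$ consists of all copies of file $i$.

**Proposition 5.** For every half-linear scheme there are polymatroids $h_m$, $0\le m\le|\Lambda|$, on these symbols with the following properties.

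**(a)** Each $h_m$ is invariant under permutations of the slots.

**(b)** We have $h_m(W_i^s)\le1$, $\;h_m(W_i^*)\le m$, $\;h_m(Z_k^s)\le M$ and $h_m(Z_k^s\mid W^s)=0$.

**(c)** If $m\ge1$ and $A$ contains no symbol from slot $s$, then $h_m(A,W^s)=N+h_{m-1}(A)$.

**(d)** Fix a demand $d$, distinct slots $s_1,\dots,s_p$, and users $k_1,\dots,k_p$, with repeated users allowed. Put $E_j=\{Z_{k_j}^{s_j},W_{d_{k_j}}^{s_j}\}$. Then, for $m\ge1$,

$$\sum_{j=1}^p h_m\big(W_{d_{k_j}}^{s_j}\mid Z_{k_j}^{s_j},E_1,\dots,E_{j-1}\big)\le mH(X_d).$$

### 2.1 Proof for linear delivery

Run the scheme on several independent libraries in parallel, and regard each tuple of symbols as an element of an extension field. Delivery is linear over that field, and normalized entropies are unchanged. So we may assume $|\mathbb F|\ge|\Lambda|$.

Choose the following independently and uniformly:

- an injection $s\mapsto\alpha_s$ from $\Lambda$ to $\mathbb F$;
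- scalars $\beta_s\in\mathbb F\setminus\{0\}$ and vectors $B_s\in\mathbb F^{NF}$, for $s\in\Lambda$;
- a polynomial $P(x)=\sum_{j<m}P_jx^j$ with coefficients in $\mathbb F^{NF}$.

Put $\Omega=(\alpha,\beta,B)$ and define

$$W^s=B_s+\beta_sP(\alpha_s),\qquad Z_k^s=Z_k(W^s),\qquad h_m(A)=H(A\mid\Omega).$$

Property (a) is clear, and $h_0=0$. For $m\ge1$, each $W^s$ is uniform given $\Omega$. Also, given $\Omega$, the set $W_i^*$ is determined by the $i$-th blocks of the $m$ coefficients of $P$. This proves (b).

For (c), write $P(x)=P(\alpha_s)+(x-\alpha_s)\tilde P(x)$. The polynomial $\tilde P$ is uniform of degree less than $m-1$ and is independent of $(\Omega,P(\alpha_s))$. For $u\ne s$,

$$W^u=\tilde B_u+\tilde\beta_u\tilde P(\alpha_u),\qquad \tilde B_u=B_u+\beta_uP(\alpha_s),\qquad \tilde\beta_u=\beta_u(\alpha_u-\alpha_s).$$

The family $(\alpha_u,\tilde\beta_u,\tilde B_u)_{u\ne s}$ is determined by $(\Omega,W^s)$ and has the same law as $(\alpha_u,\beta_u,B_u)_{u\ne s}$. Hence $H(A\mid\Omega,W^s)=h_{m-1}(A)$, which gives (c).

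For (d), let $\bar X=(X_d(P_0),\dots,X_d(P_{m-1}))$. Its entropy is $mH(X_d)$. By linearity, $(\bar X,\Omega)$ determines $X_d(W^s)$ for every $s$. So $(\bar X,\Omega,Z_k^s)$ determines $W_{d_k}^s$. The $j$-th term of (d) therefore equals

$$I\big(\bar X;W_{d_{k_j}}^{s_j}\mid Z_{k_j}^{s_j},E_1,\dots,E_{j-1},\Omega\big).$$

By the chain rule, these terms sum to at most $H(\bar X)$. ∎

### 2.2 Proof for linear placement

Let $\mathcal V$ be the space of linear functionals of the library. Identify a subspace $T\subseteq\mathcal V$ with the random variable consisting of its values, so that $H(T)=\dim T/F$. Files and caches are now subspaces.

The next lemma is a form of the discrete Brascamp–Lieb inequality. Its proof follows the critical-subspace induction of [14, 15].

**Lemma 6.** Let $A_s$ ($s\in\Lambda$) be subspaces, let $\theta_s\ge0$, and let $X$ be any function of $W$. Put

$$g(T)=H(T)+\sum_s\theta_sH(A_s\mid T),\qquad \Gamma(T)=I(X;T)+\sum_s\theta_sI(X;A_s\mid T).$$

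If $Y\subseteq Y'$ and $g(Y)\le g(T)$ for all subspaces $Y\subseteq T\subseteq Y'$, then $\Gamma(Y)\le\Gamma(Y')$.

*Proof.* We use induction on $\dim Y'-\dim Y$. The case $Y=Y'$ is trivial.

Suppose $H(A_s\mid Y)=H(A_s\mid Y')$ for some $s$. Then term $s$ of $g$ is constant between $Y$ and $Y'$, and $I(X;A_s\mid Y)\le I(X;A_s\mid Y')$. We may delete all such indices.

For each remaining $s$, the subspace $T=(A_s+Y)\cap Y'$ strictly contains $Y$, and

$$0\le g(T)-g(Y)\le(1-\theta_s)H(T\mid Y).$$

So $\theta_s\le1$. The vectors $\theta$ satisfying the hypothesis therefore form a bounded polytope. The conclusion is an affine inequality in $\theta$, so we may assume that $\theta$ is a vertex.

If $g(T)=g(Y)$ for some $Y\subsetneq T\subsetneq Y'$, induction gives $\Gamma(Y)\le\Gamma(T)\le\Gamma(Y')$.

Otherwise, the only nontrivial constraints that can be tight are $g(Y)\le g(Y')$ and the constraints $\theta_s\ge0$. As $\theta$ is a vertex, at most one $\theta_s$ is nonzero. The conclusion then follows from $\theta_s\le1$ and

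$$I(X;A_s\mid Y)\le I(X;Y'\mid Y)+I(X;A_s\mid Y').\qquad∎$$

For a set $A$ of symbols, let $A_s$ be the sum of the files and caches whose slot-$s$ symbols lie in $A$. Define

$$g_A(T)=mH(T)+\sum_{s\in\Lambda}H(A_s\mid T),\qquad h_m(A)=\min_{T\subseteq\mathcal V}g_A(T).$$

This definition is modelled on the rank formulas for matroid union and noncommutative rank. Clearly $h_m$ is monotone and $h_m(\emptyset)=0$. Since

$$g_A(T)=(m-|\Lambda|)H(T)+\sum_sH(A_s+T),$$

the dimension formula for sums and intersections gives

$$g_A(T)+g_{A'}(T')\ge g_{A\cup A'}(T+T')+g_{A\cap A'}(T\cap T').$$

So $h_m$ is submodular. The same calculation, for any fixed tuple of subspaces $(A_s)$, shows that a sum of minimizers is a minimizer. Hence there is a largest minimizer.

Property (a) is clear. The three upper bounds in (b) follow by taking $T=0$ or $T=W_i$, and the last assertion holds because $Z_k\subseteq\mathcal V$. Property (c) follows from $H(\mathcal V\mid T)=N-H(T)$.

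For (d), put $X=X_d$ and

$$\Gamma_A(T)=mI(X;T)+\sum_sI(X;A_s\mid T).$$

Start with all $A_s=0$ and add vectors one at a time. First add a basis of $Z_{k_1}$ and then a basis of $W_{d_{k_1}}$ to slot $s_1$. Continue in the same way with $s_2,\dots,s_p$. At each stage, define the potential to be $\Gamma_A(Y)$, where $Y$ is the largest minimizer of $g_A$. It is nonnegative. By Lemma 6 with $\theta_s=1/m$, it is at most $\Gamma_A(\mathcal V)=mH(X)$.

Consider a step that adds $v$ to $A_s$ and produces the tuple $A'$. Then

$$g_{A'}(T)=g_A(T)+H(v\mid A_s,T),$$

and the last term is $0$ or $1/F$. We claim that $Y$ still minimizes $g_{A'}$.

This is clear if $v\in A_s+Y$. Otherwise, the last term equals $1/F$ at every old minimizer, since they all lie in $Y$. Every other $T$ already had $g_A(T)\ge g_A(Y)+1/F$, because $Fg_A$ is integer-valued. The claim follows.

Thus the minimum of $g$ increases by exactly $H(v\mid A_s,Y)$, and the new largest minimizer $Y'$ contains $Y$. By Lemma 6,

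$$\Gamma_{A'}(Y')\ge\Gamma_{A'}(Y)=\Gamma_A(Y)+I(X;v\mid A_s,Y).$$

So the potential never decreases. When we are adding a basis of a requested file, $A_s$ already contains the user's cache. In those steps, decodability gives $I(X;v\mid A_s,Y)=H(v\mid A_s,Y)$, so the potential increases by at least the increase of the minimum. Summing over those steps proves (d). ∎

### 2.3 Consequences

By (b), $h_m\le mN$, and in particular $h_0=0$. By (c), the libraries in any $m$ slots have joint rank $mN$. Together with (b), this shows that any $m$ copies of a file have rank $m$ and determine all its other copies.

Property (c) therefore still holds if $A$ also contains complete sets $W_i^*$: deleting their slot-$s$ symbols from $A$ changes neither side. For all such $A$, we obtain

$$h_m(W^s\mid Z_k^s,A)=N+h_{m-1}(A)-h_m(A,Z_k^s). \tag{4}$$

## 3. Proof of Theorem 1

Take $\Lambda=[K]$ and choose $d$ uniformly from $[N]^K$. Put

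$$S_k=\{Z_j^j,W_{d_j}^j:j\le k\},\qquad G(k,m)=\mathbb E\,h_m(S_k),\qquad \bar R=\mathbb E\,H(X_d).$$

The request $d_k$ is uniform and independent of the earlier requests. Subadditivity and (4) give

$$\begin{aligned}
\mathbb E\,h_m(W_{d_k}^k\mid Z_k^k,S_{k-1})
&\ge\frac1N\,\mathbb E\,h_m(W^k\mid Z_k^k,S_{k-1})\\
&\ge1-\frac{G(k,m)-G(k-1,m-1)}N .
\end{aligned}$$

Fix $n\in[K]$. Sum over $k\in[K]$ and $m\in[n]$, and apply (d). Since $G(0,m)=G(k,0)=0$, the differences telescope along diagonals:

$$\frac{n(n+1)}2\,\bar R\ge Kn-\frac1N\Big(\sum_{k=1}^KG(k,n)+\sum_{m=1}^{n-1}G(K,m)\Big).$$

Now use $G(k,n)\le k(M+1)$ and $G(K,m)\le mN$. Comparing with (1) gives $\bar R\ge\lambda_n(M+1)$ for every $n$. This is the lower bound. The upper bound is the MAN scheme.

For (3), take $n=\lceil t\rceil$. Then

$$\lambda_n(M)-\lambda_n(M+1)=\frac{K(K+1)}{Nn(n+1)}\le\frac{K+1}{M(t+1)}.$$

By (2), this is at most $R_{\rm MAN}(M)$ times $\frac{K+1}{M(K-t)}$, and $\frac{K+1}{M(K-t)}\le\frac2M+\frac2{N-M}$. ∎

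## 4. Proof of Theorem 2

To remove the extra file, we use distinct requests and keep track of the slack in subadditivity.

Relabel the users and the files by independent uniform permutations. In this section, all ranks are averaged over this relabelling. By (a), they are then invariant under separate permutations of users, files and slots.

Take $\Lambda=[K]$ and let user $k$ request file $k$. Abbreviate $Z_k^k$ to $Z_k$. Put

$$N_k=N-k+1,\qquad Q_k=(Z_{<k},W^*_{<k}).$$

Fix $n\in[K]$. We show that $R\ge\lambda_n(M)$.

**Step 1: telescoping.** For $0\le q<N$, define

$$u_m(k,q)=\frac{h_m(W^*_{>q}\mid Z_{\le k},W^*_{\le q})}{N-q}
=\frac{mN-h_m(Z_{\le k},W^*_{\le q})}{N-q}\ \ge 0 .$$

Subadditivity and file symmetry give $h_m(W^*_{q+1}\mid Z_{\le k},W^*_{\le q})\ge u_m(k,q)$. By the chain rule, $u_m(k,q)$ is therefore nonincreasing in $q$. Also, $u_m(0,0)=m$ and $u_0=0$.

By subadditivity, file symmetry and (4),

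$$h_m(W_k^k\mid Z_k,Q_k)\ge\frac{h_m(W^k\mid Z_k,Q_k)}{N_k}=u_m(k,k-1)-u_{m-1}(k-1,k-1). \tag{5}$$

Let $\sigma_k\ge0$ be the slack in this inequality when $m=n$.

The set $Q_k$ contains the earlier caches and requested files. So by (d), the left side of (5), summed over $k$, is at most $mR$. Now sum over $m\in[n]$. For each $m<n$, the terms involving $u_m$ total

$$\sum_{k=1}^Ku_m(k,k-1)-\sum_{k=0}^{K-1}u_m(k,k)\ge-m .$$

Therefore

$$\frac{n(n+1)}2R\ge\sum_{k=1}^K\big(u_n(k,k-1)+\sigma_k\big)-\frac{n(n-1)}2. \tag{6}$$

**Step 2: using the slack.** Write $h=h_n$, and write $I$ for its mutual information. Define

$$z_k=\frac{h(Z_k\mid Q_k)}{N_k},\qquad w_k=h(W_k^*\mid Z_k,Q_k),\qquad D_k=\sum_{j<k}(k-j)\sigma_j .$$

Since $W^k$ determines $Z_k$, we have $h(W^k\mid Q_k)=N_kz_k+h(W^k\mid Z_k,Q_k)$. Hence

$$\begin{aligned}
I(Z_k;W_k^*\mid Q_k)&\ge h(W_k^k\mid Q_k)-h(W_k^k\mid Z_k,Q_k)\\
&\ge\frac{h(W^k\mid Q_k)}{N_k}-h(W_k^k\mid Z_k,Q_k)=z_k-\sigma_k .
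\end{aligned}\tag{7}$$

We apply (7) twice. First, for $k<K$, user and slot symmetry give

$$N_{k+1}z_{k+1}\le h(Z_{k+1}\mid Q_k,W_k^*)=h(Z_k\mid Q_k,W_k^*)\le(N_k-1)z_k+\sigma_k .$$

So $z_{k+1}\le z_k+\sigma_k/N_K$. Since $z_1\le M/N$,

$$\sum_{j\le k}z_j\le\frac{kM}N+\frac{D_k}{N_K}. \tag{8}$$

Second, put $w_0=n$. Dropping $W_{k-1}^*$ from the conditioning and using file symmetry gives $h(W_k^*\mid Q_k)\le w_{k-1}$. (For $k=1$ this is (b).) By (7), $w_k\le w_{k-1}-z_k+\sigma_k$, and so

$$w_i\le n-\sum_{j\le i}(z_j-\sigma_j).$$

The chain rule and the identity $N_j-(k-j)=N_k$ now yield

$$h(Z_k,Q_k)=\sum_{j\le k}N_jz_j+\sum_{i=1}^{k-1}w_i\le(k-1)n+N_k\sum_{j\le k}z_j+D_k .$$

Combining this with (8), we obtain

$$u_n(k,k-1)\ge n-\frac{kM}N-\frac{2D_k}{N_K}. \tag{9}$$

**Step 3: absorbing the error.** The hypothesis $N\ge K^2-1$ says that $N_K\ge K(K-1)$. Thus

$$\sum_{k=1}^K2D_k=\sum_{j=1}^K(K-j)(K-j+1)\sigma_j\le N_K\sum_{j=1}^K\sigma_j .$$

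Substitute (9) into (6). The terms $\sigma_k$ absorb the errors $2D_k/N_K$, and (1) gives $R\ge\lambda_n(M)$. As $n$ was arbitrary, $R\ge R_{\rm MAN}(M)$. ∎

## 5. Proof of Theorem 3

### 5.1 The scheme

We exchange the roles of caches and transmissions in the MAN construction. Such an exchange was used for two-user private caching in [16]. The resulting rate equals the generic cost of linear computation broadcast, which Yao and Jafar [13] obtained by interference alignment.

List demands $d^1,\dots,d^D$ so that every demand appears. Repetition is allowed, so $D$ may be arbitrarily large. Split each file into equal pieces $W_{i,A}$, indexed by the $r$-subsets $A\subseteq[D]$.

User $k$ stores the sums

$$\sum_{j\in B}W_{d^j_k,\,B\setminus\{j\}}\qquad\text{for all }B\subseteq[D]\text{ with }|B|=r+1 .$$

On demand $d^j$, the server sends every $W_{i,A}$ with $i\in[N]$ and $j\in A$.

Suppose $j\notin A$. In the cached sum for $B=A\cup\{j\}$, every term except $W_{d_k^j,A}$ has been sent. So user $k$ recovers its whole file.

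The memory is $(D-r)/(r+1)$ and the rate is $Nr/D$. Take $r=\lceil(D+1)/(M+1)\rceil-1$. Then the memory is at most $M$, and the rate tends to $N/(M+1)$ as $D\to\infty$. This proves part 1.

### 5.2 The converse

By discarding users, we may assume $K\le N$. The target in part 2 is then

$$C(M)=\frac{K(N-M)}{N+KM}=\frac{K-t}{t+1}.$$

We may assume $M<N$. For uniformity, it suffices to treat sequences with $N\to\infty$ along which $M$, $M/N$ and $K/N$ converge in $[0,\infty]$.

If $M/N\to1$, use the cut-set bound $R\ge1-M/N$ from [1], together with $C(M)\le(N-M)/M$.

Otherwise $N-M\to\infty$. Theorem 1 and (2) give

$$R\ge C(M+1)=C(M)\Big(1-\frac1{N-M}\Big)\frac{N+KM}{N+KM+K}.$$

This suffices if $M\to\infty$ or $K/N\to0$.

In the remaining case, $K\to\infty$ and $t$ tends to a finite limit $t_0$. We must show that $\liminf R/K\ge1/(1+t_0)$. To do this, we give each user several slots.

Fix positive integers $\ell$ and $n$, and let $1\le m\le n$. Take $\Lambda=([N]\times[\ell])\cup\{0\}$, with $N$ large enough that $|\Lambda|\ge n$. Average over relabellings as in Section 4, and let user $i$ request file $i$. For $0\le L<K$ and $r\in[\ell]$, put

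$$S(L,r)=\{Z_i^{(i,j)}:i\le L,\ j\le r\}\ \cup\ \{W_i^{(i,j)}:i\le L\text{ or }i>K,\ j\le r\}.$$

Define

$$b(L,r)=h_m\big(W_K^*\mid S(L,r)\big)\in[0,m].$$

For $L\ge1$, also define

$$\varphi(L,r)=h_m\big(W_L^0\mid W_L^{(L,<r)},S(L-1,r)\big),$$

where $W_L^{(L,<r)}=\{W_L^{(L,j)}:j<r\}$.

**Step 1: decoding.** Apply (d) to users $1,\dots,L$ in $\ell$ rounds, with user $i$ in slot $(i,r)$ during round $r$. By further conditioning and symmetry, each term in round $r$ is at least

$$\begin{aligned}
&h_m\big(W_L^{(L,r)}\mid W_L^{(L,<r)},Z_L^{(L,\le r)},S(L-1,r)\big)\\
&\qquad\ge\varphi(L,r)-I\big(W_L^*;Z_L^{(L,\le r)}\mid S(L-1,r)\big).
\end{aligned}$$

Here $I$ is computed in $h_m$, and we exchanged slots $(L,r)$ and $0$ to obtain $\varphi$.

Neither file $L$ nor file $K$ occurs in $S(L-1,r)$. Exchanging these two files shows that the mutual information is at most $b(L-1,r)-b(L,r)$. Hence

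$$\frac{mR}L\ge\sum_{r=1}^{\ell}\big[\varphi(L,r)-b(L-1,r)+b(L,r)\big]. \tag{10}$$

**Step 2: bounding $\varphi$.** Every file $i$ that occurs in $S=S(L,r)$ satisfies $h_m(W_i^0\mid S)\le\varphi(L,r)$:

- For $i\le L$, reduce to $i=L$ by symmetry and drop conditioning.
- For $i>K$, drop $W_i^{(i,r)}$ and all copies of $Z_L$ from the conditioning. Then exchange files $i$ and $L$, together with their slots.

Each of the other $K-L$ files has rank at most $1$ in slot $0$. By subadditivity and (c),

$$N\varphi(L,r)+K-L\ge h_m(W^0\mid S)=N+h_{m-1}(S)-h_m(S). \tag{11}$$

**Step 3: summing.** Insert (11) into (10) and sum over $m\in[n]$. The ranks of $S$ telescope to

$$h_n(S)\le r(KM+N)=rN(1+t).$$

Next let $J=\lfloor\sqrt K\rfloor$ and average over $L=K-J,\dots,K-1$. For each $m$ and $r$, the differences of $b$ telescope and contribute at most $n/J$. We obtain

$$\frac{n(n+1)}2\cdot\frac R{K-J}\ge n\ell-(1+t)\frac{\ell(\ell+1)}2-n\ell\Big(\frac JN+\frac nJ\Big).$$

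Therefore

$$\liminf\frac RK\ge\frac{2n\ell-(1+t_0)\ell(\ell+1)}{n(n+1)}.$$

Take $\ell=\lfloor n/(1+t_0)\rfloor$ and let $n\to\infty$. The right side tends to $1/(1+t_0)$. This proves part 2.

The lower bound in part 3 is part 2 with $\kappa=N$. For the upper bound, use part 1 when $M\le\sqrt N$, and (2) when $M>\sqrt N$. ∎

## 6. Proof of Theorem 4

In this section the scheme is arbitrary. For $j=0,\dots,N$, we construct a function $U_j$ of the library, a set $\mathcal K_j$ of $N^{N-j}$ users, and a number $y_j\in[1,M+1]$ such that

$$H(Z_k\mid U_j)\le y_j-1\qquad\text{for all }k\in\mathcal K_j .$$

Start with $U_0$ constant and $y_0=M+1$. Put

$$w_j=H(W\mid U_j),\qquad a_j=\sum_{q=0}^{N-1}H(W\mid U_j,W_{\le q}).$$

Then $a_0=N(N+1)/2$. We bound from below the decrease of the product $a_jy_j$ in each round.

**Choosing a demand.** In round $j$, abbreviate $U_{j-1},w_{j-1},y_{j-1}$ to $U,w,y$. Choose distinct users $k_1,\dots,k_N\in\mathcal K_{j-1}$ uniformly at random. For any demand with $d_{k_i}=i$ for all $i$, the chain rule and decodability give

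$$H(X_d\mid U,W_{\le q})\ge\sum_{i>q}H(W_i\mid U,W_{<i},Z_{k_{q+1}},\dots,Z_{k_i}).$$

Sum the right side over $q$ and group its terms by $p=i-q$. The $p$ caches in such a term belong to a uniformly random $p$-subset $\mathcal P\subseteq\mathcal K_{j-1}$. So the expected sum of the terms with a given $p$ is

$$\mathbb E\,H(W\mid U,W_{<p},Z_{\mathcal P})\ge(w-py)_+ .$$

The right side vanishes for $p>N$. We can therefore fix $k_1,\dots,k_N$ so that every such demand satisfies

$$\sum_{q=0}^{N-1}H(X_d\mid U,W_{\le q})\ge\sum_{p\ge1}(w-py)_+\ge\frac{(w-y)_+^2}{2y}. \tag{12}$$

Split $\mathcal K_{j-1}$ into $N$ equal classes, with $k_i$ in class $i$. Let class $i$ request file $i$, and let all other users request file $1$. Call the resulting transmission $X$.

**Updating.** Choose a file $f$ that maximizes $H(W_f\mid U,X)$, and call the maximum $\eta$. Set

$$U_j=(U,X,W_f),\qquad \mathcal K_j=\text{class }f,\qquad y_j=y-\eta .$$

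Every user $k\in\mathcal K_j$ decodes $W_f$, so

$$H(Z_k\mid U_j)=H(Z_k\mid U,X)-\eta\le y_j-1 .$$

This maintains the invariant, including $y_j\ge1$. Also, $w_j\ge N-j(R+1)$.

**The decrease.** Put $e_i=H(W_i\mid U_j,W_{<i})$. Then $0\le e_i\le\eta$, $\;\sum_ie_i=w_j$ and $\sum_i i\,e_i=a_j$. Hence

$$w_j^2\le2\sum_ie_i\sum_{i'\le i}e_{i'}\le2\eta\,a_j .$$

Moreover, $a_{j-1}-a_j$ is at least the left side of (12). It follows that

$$\begin{aligned}
a_{j-1}y_{j-1}-a_jy_j&=(a_{j-1}-a_j)\,y+\eta\,a_j\\
&\ge\tfrac12(w-y)_+^2+\tfrac12w_j^2\\
&\ge\big(N-M-1-j(R+1)\big)_+^2 .
\end{aligned}$$

The last expression vanishes for $j\ge N$. Summing over the rounds and comparing with an integral gives

$$\frac{N(N+1)}2(M+1)\ge\int_1^\infty\big(N-M-1-x(R+1)\big)_+^2\,dx=\frac{(N-M-R-2)_+^3}{3(R+1)}.$$

This is the stated inequality. If $M\to\infty$ and $N/M\to\infty$, then $M=o(N)$, and (2) gives $R^*\le N/M=o(N)$. The asymptotic statement follows. ∎

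## 7. What remains open

The exact tradeoff for unrestricted codes is not settled here. Theorem 2 shows that, for $N\ge K^2-1$, any scheme that beats MAN must be nonlinear in both phases. Theorem 4 limits the possible gain when there are many users.

For half-linear codes, it is natural to ask whether $R\ge(K-t)/(t+1)$ holds exactly for all $N\ge K$. Theorem 2 proves this for $N\ge K^2-1$, and Theorem 3 proves it up to a factor $1-o(1)$. For $N=K$ the inequality reads $(M+1)(R+1)\ge N+1$. It holds with equality at every corner point of the linear $(3,3)$ tradeoff in [9].
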